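\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\newtheorem{theor}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator*{\Sym}{Sym}
\newcommand{\U}{U_q(A_2^{(2)})}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Sc}{\mathcal S}
\newcommand{\qc}[2]{[#1,#2]_{q^{-1}}}

\begin{document}

\begin{center}
{\Large\bf A short calculation of the weight function\\[1mm]
for the quantum affine algebra $\U$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Khoroshkin and Shapiro expressed the universal weight function of $\U$ as a sum
over partial pairings of its variables. We derive this expression from the
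defining relations, using partial fractions and a rescaling of the Drinfeld
current. The printed formula lacks one term and is false for four variables.
We prove it, with that term restored, for any number of variables.
\end{abstract}

\section{Introduction}

Off-shell Bethe vectors in the highest weight modules of a quantum affine algebra
come from a single family of series with coefficients in a Borel subalgebra, the
universal weight function. Enriquez, Khoroshkin and Pakuliak \cite{EKP} obtained
such a family by applying a projection $P$ to products of Drinfeld currents. For
the twisted algebra $\U$, whose Bethe vectors were constructed recursively by
Tarasov \cite{T}, the series in question is $P(f(z_1)\cdots f(z_n))$. The main
theorem of Khoroshkin and Shapiro \cite[Theorem~2]{KS} is a closed formula for it.

Their proof, the only one we know of, follows the method of \cite{KP}, which was
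later applied to $\mathfrak{so}_3$ in \cite{LPRS}. It introduces two composite
currents and calculates the projections of all strings $s\cdots s\,f\cdots f$,
where $s$ is one of them. This requires the zeros and poles of the products $sf$
and $ss$, three rules for moving half-currents through a string, two linear systems
with matrices of Cauchy type, and two successive inductions.

The proof given here is one induction, in which at most one composite current is
ever multiplied by other currents. Let $T_z$ be the homomorphism that multiplies
$f(w)$ by $(w-q^2z)/(w-z)$. The main observation is that
\begin{equation}\label{idea}
P\bigl(s(z)\,T_z(x)\bigr)=P(s(z))\;T_z\bigl(P(x)\bigr),
\end{equation}
and that this need only be checked on a product of three currents
(Lemma~\ref{key}). Decomposing the weight function into partial fractions in its
last variable and applying \eqref{idea} to the residues, we express it through the
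weight functions of $n-1$ and $n-2$ variables. The closed formula is this recursion
written out. Everything we use about products of currents is proved below from the
defining relations, including the vanishing condition that \cite{KS} takes from
\cite{DK}.

The statement itself needs a correction: \emph{Theorem~2 of \cite{KS}, as printed
in the arXiv version, is false for $n=4$} (Proposition~\ref{false}). One term is
missing from the definition of its factors $\Sc$, namely the second term of
\eqref{sigmaZ}. Theorem~\ref{main} below is the formula of \cite{KS}, for all $n$,
with this term restored. The range of summation, the scalar coefficients and the
factors $\Fc$ are unchanged, and for $n\le3$ the two formulas coincide.

Several ingredients are known. The symmetry argument of Proposition~\ref{rat} is of
the kind used in \cite{E,EKP}. The vanishing condition of Proposition~\ref{wheel} is
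due to Ding and Khoroshkin \cite{DK}. The interpolation coefficients come from
\cite{KP}, and the plan of splitting off the last current, which produces the
pairings, from \cite{KS}. Up to normalizations, $T_z$ is the conjugation by a diagonal
Gauss coordinate of the $L$-operator and $P(s(z))$ is a corner Gauss coordinate
\cite{S}, so our recursion is a counterpart of the one in \cite{T}. We make no use of
$L$-operators.

Section~2 recalls the relations and the projection, and Section~3 gives two analytic
properties of products of currents. The formula is stated in Section~4 and proved in
Section~5. Section~6 treats small $n$ and shows that the correction is necessary.

\section{Drinfeld currents and the projection}

\subsection{Relations}

As in \cite{KS}, the parameter $q$ is generic; our calculations only require that it
is not a root of unity. We put
$$
t=-q,\qquad g(z,w)=(q^2z-w)(z+qw),\qquad \qc ab=ab-q^{-1}ba .
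$$
Let $\Ac$ be the algebra generated by the coefficients of
$f(z)=\sum_{m\in\mathbb Z}f_mz^{-m}$ with the relations
\begin{gather}
g(z,w)f(z)f(w)+g(w,z)f(w)f(z)=0,\label{ff}\\
\Sym_{z_1,z_2,z_3}\bigl(q^3z_1-(q^2+q)z_2+z_3\bigr)f(z_1)f(z_2)f(z_3)=0.\label{serre}
\end{gather}
Both are among the defining relations of $\U$ \cite{D}, \cite[Section~2.1]{KS}, so
$\Ac$ maps to $\U$. Let $\Ac^+$ be the subalgebra generated by the $f_m$ with $m>0$
and by $\theta=\qc{f_1}{f_0}$. It contains $\qc{f_m}{f_0}$ for every $m>0$, as one
sees from the coefficient of $z^{-a}w^0$, $a\ge0$, in \eqref{ff}:
\begin{equation}\label{modes}
q^2\qc{f_{a+2}}{f_0}+q^2\qc{f_2}{f_a}=(1-q^3)(f_{a+1}f_1+f_1f_{a+1}).
\end{equation}

\subsection{The projection}

The image of $\Ac$ lies in the current Borel subalgebra $U_F$ of $\U$. This
subalgebra is a product $U_f^-U_F^+$ of subalgebras of the two standard Borel
subalgebras, and $P$ is defined by $P(xy)=\varepsilon(x)y$ for $x\in U_f^-$,
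$y\in U_F^+$, where $\varepsilon$ is the counit. Here $U_f^-$ contains the $f_m$ with
$m\le0$, and $U_F^+$ contains $\theta$ and the $f_m$ with $m>0$; see
\cite[Section~3]{KS} and \cite{KT,S}. Thus
\begin{equation}\label{P}
P\ \text{ vanishes on the right ideal }\ \Nc=\sum_{m\le0}f_m\Ac
\quad\text{and fixes the image of }\Ac^+ .
\end{equation}
We need nothing else about $P$. We write $M=\Ac/\Nc$ and denote congruence modulo
$\Nc$ by $\equiv$.

\subsection{Series and rational functions}

Grade $\Ac$ and $M$ by $\deg f_m=m$. For $V=\Ac$ or $M$, let $\widehat V$ consist of
the formal sums $\sum_{d\ge d_0}x_d$, where the \emph{component} $x_d$ is a finite
combination of elements of $V$ of degree $d$ with rational functions as coefficients.
Then $\widehat\Ac$ is an algebra and $\widehat M$ is a right module over it. Poles,
residues and expansions are taken componentwise. Expansion in a region such as
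$|z_1|\gg\dots\gg|z_n|$ is injective and respects products, so an identity in
$\widehat V$ may be verified in any one region of this kind.

For a series $a(w)$, let $a^+(w)$ be the sum of its terms with negative powers of $w$.
For a rational function this refers to the expansion at $w=0$, so that $a^+$ is the
principal part at the origin. If a rational function $a$ vanishes at infinity and its
nonzero poles are simple, then
\begin{equation}\label{pf}
a(w)=a^+(w)+\sum_{x\ne0}\frac1{w-x}\res_{u=x}a(u)\,du .
\end{equation}

\section{Analytic properties of products of currents}

\begin{prop}\label{rat}
Modulo $\Nc$, the product $f(z_1)\cdots f(z_n)$ is the expansion in the region
$|z_1|\gg\dots\gg|z_n|$ of an element of $\widehat M$ of the form
\begin{equation}\label{W}
W(z_1,\dots,z_n)=B(z_1,\dots,z_n)\prod_{i<j}\frac{z_i-z_j}{g(z_i,z_j)} .
\end{equation}
The components of $B$ are homogeneous symmetric Laurent polynomials in which all
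exponents are at most $n-2$.
\end{prop}

\begin{proof}
Let $x_d$ be the part of the product with coefficients of degree $d$, taken modulo
$\Nc$. It is homogeneous of degree $-d$ in the variables and contains only negative
powers of $z_1$. By \eqref{ff}, the series $y_d=x_d\prod_{i<j}g(z_i,z_j)$ is
antisymmetric. The exponents of $z_1$ in $y_d$, and hence those of every variable, are
at most $2n-3$. By homogeneity $y_d$ is a Laurent polynomial, and it is zero for
$d\ll0$. We put $B=\sum_dy_d/\prod_{i<j}(z_i-z_j)$.

It remains to recover $x_d$ from $y_d$. By induction on $n$, we have
$f_{m_1}\cdots f_{m_k}\in\Nc$ when $k<n$ and $m_1+\dots+m_k\ll0$. Since $\Nc$ is a right
ideal, $x_d$ is a monomial times a power series in $z_2/z_1,\dots,z_n/z_{n-1}$. On such
series, multiplication by $g(z_i,z_j)$ is invertible.
\end{proof}

The symmetry of $B$ means that
\begin{equation}\label{swap}
W(\dots,z,w,\dots)=\alpha(z/w)\,W(\dots,w,z,\dots),\qquad
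\alpha(x)=\frac{(q^2-x)(q^{-1}+x)}{(1-q^2x)(1+q^{-1}x)} .
\end{equation}

\begin{prop}\label{wheel}
For $n=3$ we have $B(tz,z,z/t)=0$.
\end{prop}

\begin{proof}
Consider one component of \eqref{serre} modulo $\Nc$, and write each of its six summands
by \eqref{W}, expanded in its own region. Among the twelve linear factors of the
$g(z_i,z_j)$, $i\ne j$, only $z_1-tz_2$, $z_2-tz_3$ and $t^2z_3-z_1$ vanish at the point
$p=(t,1,t^{-1})$. Multiply the relation by the other nine. Each summand becomes a Laurent
polynomial, homogeneous of some common degree $e$, times some of the series
$$
\sum_{k\ge0}(tz_2/z_1)^k,\qquad\sum_{k\ge0}(tz_3/z_2)^k,\qquad
\sum_{k\ge0}(t^{-2}z_1/z_3)^k .
$$
They occur when $z_1$ precedes $z_2$, when $z_2$ precedes $z_3$, and when $z_3$ precedes
$z_1$, respectively. Without the first series the exponents of $z_1$ are bounded below,
and without the second those of $z_3$ are bounded above. So for large $N$ only the ordering
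$z_1,z_2,z_3$ contributes to the coefficient of $z_1^{-N}z_2^{\,e}z_3^N$. It contributes
$t^{2N}C(p)$, where $C$ is its Laurent polynomial. Hence $C(p)=0$. But $C$ is the
component of $B$ times factors that are nonzero at $p$; for the linear form in
\eqref{serre} the value is $-q^{-1}(1+q^2)(1+q^3)$.
\end{proof}

\section{Calculation of the weight function}

\subsection{Notation}

Let $Z$ be a finite set of variables (or of scalar multiples of variables) and let
$x\in Z$. We identify $\{z\}$ with $z$ and put
\begin{gather}
\pi_Z(w)=\prod_{z\in Z}\frac{w-q^2z}{w-z},\qquad
\lambda_x(Z;w)=\frac{x}{x+qw}\cdot\frac{\pi_Z(x/t)}{\pi_Z(w)},\label{pi}\\
\rho_x(Z;w)=\frac{\res_{u=x}\pi_Z(u)\,du}{(w-x)\,\pi_Z(w)}
=\prod_{z\in Z\setminus x}\frac{w-z}{x-z}\,\prod_{z\in Z}\frac{x-q^2z}{w-q^2z}.\label{rho}
\end{gather}
Note that $\pi_{Z\cup tZ}(w)=\pi_Z(w)\pi_Z(w/t)$. With
$\kappa=(q-q^{-1})/(q-1+q^{-1})$, we define the following elements of $\widehat\Ac$.
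All their coefficients lie in $\Ac^+$.
\begin{align}
\sigma(w)&=-\frac1{q+q^{-2}}\Bigl(q\qc{f^+(w)}{f_0}+w^{-1}\qc{f_1}{f_0+f^+(w)}\Bigr),
\label{sigma}\\
\Fc(Z;w)&=f^+(w)-\phi_Z(w),\qquad\text{where}\quad
\phi_Z(w)=\sum_{x\in Z}\rho_x(Z;w)f^+(x),\label{F}\\
\sigma_Z(w)&=\sigma(w)+\kappa\,\phi_Z(w/t)f^+(w),\label{sigmaZ}\\
\Sc(Z;w)&=\sigma_Z(w)-\sum_{x\in Z\cup tZ}\rho_x(Z\cup tZ;w)\,\sigma_Z(x).\label{S}
\end{align}

Two sequences $I=(i_1,\dots,i_r)$ and $J=(j_1,\dots,j_r)$ in $\{1,\dots,n\}$, $r\ge0$, form
an \emph{admissible pair} if their $2r$ entries are distinct, $j_1>\dots>j_r$, and $i_k<j_k$
for all $k$. For such a pair we set
\begin{gather}
Z_\ell=\{z_1,\dots,z_{\ell-1}\}\cup\{z_{i_k}:j_k>\ell\}\qquad(\ell\notin I),\notag\\
\tau^k_{I,J}=-\lambda_{z_{i_k}}(Z_{j_k};z_{j_k})
\prod_{\substack{\ell<i_k\\ \ell\ne i_1,\dots,i_{k-1}}}\alpha(z_\ell/z_{i_k})
\prod_{\substack{\ell<j_k\\ \ell\ne i_1,\dots,i_k}}\alpha(tz_\ell/z_{i_k}).\label{tau}
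\end{gather}
Products of noncommuting factors are written with the index increasing from left to right.

\subsection{Main results}

The composite current is $s(z)=\res_{u=z/t}f(z)f(u)\,du/u$. The first theorem says that
$P(s(z))=\sigma(z)$, which is \cite[Theorem~1]{KS}.

\begin{theor}\label{comp}
We have $\displaystyle\res_{u=z/t}W(z,u)\frac{du}u\equiv\sigma(z)$.
\end{theor}

\begin{theor}\label{main}
For every $n\ge0$, in the region $|z_1|\gg\dots\gg|z_n|$,
\begin{equation}\label{ans}
P\bigl(f(z_1)\cdots f(z_n)\bigr)=\sum_{(I,J)}\ \prod_{k=1}^r\tau^k_{I,J}\
\prod_{k=1}^r\Sc\bigl(\{z_{i_1},\dots,z_{i_{k-1}}\};z_{i_k}\bigr)
\prod_{\ell\notin I\cup J}\Fc(Z_\ell;z_\ell),
\end{equation}
where $(I,J)$ runs over the admissible pairs of all lengths $r$.
\end{theor}

\begin{rem}
Our $\rho$, $\lambda$, $\tau$ and $\Fc$ are those of \cite[Section~5.1]{KS}, and
$\rho_x(Z\cup tZ;w)$ for $x=z_k$ and $x=tz_k$ are the functions called $\mu_k$ and $\nu_k$
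there. The formula printed in \cite{KS} is obtained from \eqref{ans} by replacing $\kappa$
with $0$.
\end{rem}

\section{Proofs}

\subsection{Proof of Theorem \ref{comp}}

Put $f_-(u)=f(u)-f^+(u)$ and
\begin{equation}\label{R}
R(z,u)=g(z,u)f(z)f_-(u)+g(u,z)f_-(u)f(z).
\end{equation}
This series has no negative powers of $u$. By \eqref{ff} it does not change when $f_-$ is
replaced with $-f^+$, so it has no powers above $u^1$. Reading off the coefficient of $u^0$
from the first expression and that of $u^1$ from the second, we get
$$
R(z,u)=q^2z^2\qc{f(z)}{f_0}-q^2u\qc{f_1}{f(z)} .
$$
Comparison with \eqref{sigma} shows that
\begin{equation}\label{h}
\sigma(z)=h^+(z),\qquad\text{where}\quad h(z)=-\frac{R(z,z/t)}{(q^2+q^{-1})z^2}.
\end{equation}
On the other hand, \eqref{R} gives $R(z,u)\equiv(z-u)B(z,u)-g(z,u)f^+(z)f^+(u)$. All
components here are Laurent polynomials and $g(z,z/t)=0$. Therefore
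$$
h(z)\equiv-\frac{(z-z/t)B(z,z/t)}{(q^2+q^{-1})z^2}=\res_{u=z/t}W(z,u)\frac{du}u .
$$
By Proposition~\ref{rat} the middle expression has only negative powers of $z$, so
$h\equiv h^+=\sigma$. \qed

\subsection{Proof of Theorem \ref{main}}

If $W(z,u,w_1,\dots,w_m)$ is expanded in the variables $w_j$ only, the result is
$W(z,u)f(w_1)\cdots f(w_m)$. This expansion commutes with the residue at $u=z/t$, because the
coefficients of $g(z,w_j)^{-1}$ and $g(u,w_j)^{-1}$ are Laurent polynomials in $z$ and $u$. So
Theorem~\ref{comp} gives, for $|z|\gg|w_1|\gg\dots\gg|w_m|$,
\begin{equation}\label{resid}
\res_{u=z/t}W(z,u,w_1,\dots,w_m)\frac{du}u\equiv\sigma(z)f(w_1)\cdots f(w_m).
\end{equation}

Define $T_Zf(w)=\pi_Z(w)f(w)$, with $\pi_Z(w)$ expanded at $w=0$. This substitution multiplies
the left sides of \eqref{ff} and \eqref{serre} by symmetric scalar series, and it does not lower
degrees. It therefore defines an algebra endomorphism $T_Z$ of $\widehat\Ac$, linear over
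rational functions. Clearly $T_zT_Z=T_{Z\cup z}$ for $z\notin Z$. We use two lemmas, proved in the
next subsections.

\begin{lem}\label{key}
If $x,y\in\Ac$ and $x\equiv y$, then $\sigma(z)T_z(x)\equiv\sigma(z)T_z(y)$.
\end{lem}

\begin{lem}\label{twist}
We have $T_Zf^+(w)=\pi_Z(w)\Fc(Z;w)$ and $T_Z\sigma(w)=\pi_Z(w)\pi_Z(w/t)\Sc(Z;w)$.
\end{lem}

Let $E(z_1,\dots,z_n)\in\widehat\Ac$ be the right side of \eqref{ans}. Its coefficients lie in
$\Ac^+$, so by \eqref{P} it suffices to prove $W\equiv E$. We use induction on $n$; both sides
are $1$ for $n=0$.

\medskip\noindent\emph{Partial fractions.}
Let $Z=\{z_1,\dots,z_{n-1}\}$. Up to a scalar factor independent of $w$, the function
$\pi_Z(w)W(z_1,\dots,z_{n-1},w)$ equals
$$
B(z_1,\dots,z_{n-1},w)\Big/\prod_{i<n}(z_i+qw).
$$
By Proposition~\ref{rat} it vanishes at $w=\infty$, and its nonzero poles are simple and lie among
the points $z_i/t$. Its expansion at $w=0$ is $W(z_1,\dots,z_{n-1})\,T_Zf(w)$, so its principal part
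there is $W(z_1,\dots,z_{n-1})\,T_Zf^+(w)$. Apply \eqref{pf}, divide by $\pi_Z(w)$ and use
Lemma~\ref{twist}:
\begin{equation}\label{step}
W(z_1,\dots,z_n)=W(z_1,\dots,z_{n-1})\Fc(Z;z_n)
-\sum_{i<n}\lambda_{z_i}(Z;z_n)\res_{u=z_i/t}W(z_1,\dots,z_{n-1},u)\frac{du}u .
\end{equation}

\noindent\emph{The residues.}
In the $i$-th residue, move $z_i$ to the first place and $u$ to the second by \eqref{swap}. The
resulting factors $\alpha$ turn $-\lambda_{z_i}(Z;z_n)$ into $\tau^1_{(i),(n)}$. Let $E_i$ be the
expression $E$ in the remaining variables $z_\ell$, $\ell\ne i,n$, and let
$p_i=\prod_{\ell\ne i,n}\pi_{z_i}(z_\ell)$. In the region where $z_i$ is the largest variable,
\eqref{resid}, the induction hypothesis and Lemma~\ref{key} give
$$
p_i\res_{u=z_i/t}W(z_i,u,\dots)\frac{du}u\equiv
\sigma(z_i)\,T_{z_i}\Bigl(\prod_{\ell\ne i,n}f(z_\ell)\Bigr)\equiv\sigma(z_i)\,T_{z_i}E_i .
$$
The two ends belong to $\widehat M$, so they are equal there. Now \eqref{step} becomes
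\begin{equation}\label{rec}
W(z_1,\dots,z_n)\equiv E(z_1,\dots,z_{n-1})\Fc(Z;z_n)
+\sum_{i<n}\tau^1_{(i),(n)}\,\sigma(z_i)\,p_i^{-1}T_{z_i}E_i .
\end{equation}

\noindent\emph{Comparison with \eqref{ans}.}
The first term of \eqref{rec} is the sum of the terms of \eqref{ans} with $n\notin J$. Every other
admissible pair has $(i_1,j_1)=(i,n)$ for some $i<n$, and deleting $i_1$ and $j_1$ is a bijection from
these pairs onto the pairs that index $E_i$. Under this bijection, a term of $E$ is obtained from the
term of $E_i$ by adding $z_i$ to the set of parameters of every factor $\lambda$, $\Sc$, $\Fc$, and
multiplying on the left by $\tau^1_{(i),(n)}\sigma(z_i)$. The factors $\alpha$ in $\tau^k_{I,J}$,
$k\ge2$, do not change, since they involve neither $z_i$ nor $z_n$.

By Lemma~\ref{twist} and \eqref{pi}, for any sets $X,Y$ and a new variable $z$,
\begin{align*}
\Fc(X\cup z;w)&=\pi_z(w)^{-1}\,T_z\Fc(X;w),\\
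\lambda_x(Y\cup z;w)\,\Sc(X\cup z;x)&=\pi_z(x)^{-1}\pi_z(w)^{-1}\,
T_z\bigl(\lambda_x(Y;w)\,\Sc(X;x)\bigr).
\end{align*}
In a term of $E_i$, each $z_\ell$ with $\ell\ne i,n$ plays the role of $x$ or $w$ exactly once. Adding
$z_i$ to all the sets of parameters is therefore the same as applying $p_i^{-1}T_{z_i}$. Hence the right
side of \eqref{rec} is $E(z_1,\dots,z_n)$. \qed

\subsection{Proof of Lemma \ref{key}}

Since $T_z$ is multiplicative and $\Nc$ is the right ideal generated by the $f_m$ with $m\le0$, it
suffices to show that $\sigma(z)T_zf_m\equiv0$ for $m\le0$. By \eqref{resid} and \eqref{W},
$$
\sigma(z)\,T_zf(w)=\pi_z(w)\sigma(z)f(w)\equiv
\mathrm{const}\cdot\frac{B(z,z/t,w)}{z\,(tz-w)(z-t^2w)} .
$$
Each component of the numerator is a Laurent polynomial in $w$ with exponents at most $1$. By
Proposition~\ref{wheel} and symmetry, it vanishes at $w=tz$ and at $w=z/t^2$. The quotient is thus a
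Laurent polynomial with only negative powers of $w$. \qed

\subsection{Proof of Lemma \ref{twist}}

Suppose that $a(w)$ vanishes at infinity and is regular on a set $X$, and that $\pi_Xa$ has no poles
outside $X\cup\{0\}$. Then \eqref{pf} and \eqref{rho} give
\begin{equation}\label{interp}
(\pi_Xa)^+(w)=\pi_X(w)\Bigl(a(w)-\sum_{x\in X}\rho_x(X;w)a(x)\Bigr).
\end{equation}
As $T_Zf^+=(\pi_Zf^+)^+$, the case $X=Z$, $a=f^+$ is the first formula of the lemma.

That formula can be rewritten as $T_Zf_-(u)=\pi_Z(u)\bigl(f_-(u)+\phi_Z(u)\bigr)$. Substituting it in
\eqref{R}, we get
$$
T_ZR(w,u)=\pi_Z(w)\pi_Z(u)\Bigl(R(w,u)+g(w,u)f(w)\phi_Z(u)+g(u,w)\phi_Z(u)f(w)\Bigr).
$$
As power series in the $z^{-1}$, $z\in Z$, both $\pi_Z(u)^{\pm1}$ and
$\pi_Z\phi_Z=\pi_Zf^+-(\pi_Zf^+)^+$ have coefficients that are polynomials in $u$, and $R$ has degree
one in $u$. So we may put $u=w/t$. Since $g(w,w/t)=0$ and $g(w/t,w)=-\kappa(q^2+q^{-1})w^2$, the series
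$h$ of \eqref{h} satisfies
$$
T_Zh(w)=\pi_{Z\cup tZ}(w)\bigl(h(w)+\kappa\,\phi_Z(w/t)f(w)\bigr).
$$
The functions $\pi_{Z\cup tZ}$ and $\phi_Z$ are regular at the origin, so the negative powers of $w$ give
$T_Z\sigma=(\pi_{Z\cup tZ}\,\sigma_Z)^+$. The function $\sigma_Z$ vanishes at infinity. Its nonzero poles
are simple and lie at the points $t^3z$, $z\in Z$, which are zeros of $\pi_{Z\cup tZ}$. Thus
\eqref{interp} applies with $X=Z\cup tZ$ and $a=\sigma_Z$, and it gives the second formula. \qed

\section{Examples}

For $n=2$, Theorem~\ref{main} reads
$$
P\bigl(f(z_1)f(z_2)\bigr)=f^+(z_1)\Bigl(f^+(z_2)-\frac{(q^2-1)z_1}{q^2z_1-z_2}f^+(z_1)\Bigr)
-\frac{(1+q^3)\,z_1(z_1-z_2)}{(1+q)\,g(z_1,z_2)}\,\sigma(z_1).
$$
For $n\le3$ every factor $\Sc$ has the form $\Sc(\varnothing;z)=\sigma(z)$. So $\kappa$ does not appear,
and we recover the formula of \cite{KS} as printed. For $n=4$ there are three pairs of length two:
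\begin{equation}\label{three}
(I,J)=\bigl((1,2),(4,3)\bigr),\qquad\bigl((2,1),(4,3)\bigr),\qquad\bigl((3,1),(4,2)\bigr).
\end{equation}
Their terms contain $\Sc(z;w)$, which is built by \eqref{S} from
\begin{equation}\label{one}
\sigma_z(w)=\sigma(w)+\kappa\,\frac{q(q^2-1)z}{w+q^3z}\,f^+(z)f^+(w).
\end{equation}
Write $\sigma(w)=\sum_{m>0}c_mw^{-m}$. By \eqref{sigma} and \eqref{modes},
$$
c_1=-\frac{q^2(1+q)}{1+q^3}\,\theta,\qquad c_2=\frac{q^2\kappa}{1+q}\,f_1^2 .
$$

\begin{prop}\label{false}
For $n=4$, formula \eqref{ans} fails in $\U$ if the second term of \eqref{sigmaZ} is omitted.
\end{prop}

\begin{proof}
The lowest component of the contribution of this term to $\Sc(z;w)$ is $\chi(z,w)f_1^2$, where $\chi$ is
a rational function. By \eqref{one} it has a pole at $w=0$, so $\chi\ne0$. The omission changes the
component of degree $3$ of \eqref{ans} by
$$
c_1f_1^2\sum\tau^1_{I,J}\,\tau^2_{I,J}\,z_{i_1}^{-1}\chi(z_{i_1},z_{i_2}),
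$$
summed over the pairs \eqref{three}. The scalar sum is nonzero, because only the first pair produces a
pole at $z_4=z_1/t$.

It remains to see that $\theta f_1^2\ne0$ in $\U$. Let $K_0$ be the Cartan generator, for which
$K_0f_mK_0^{-1}=q^{-1}f_m$, and put $\partial x=xf_0-f_0K_0xK_0^{-1}$. Then
$\partial(xy)=x\,\partial y+(\partial x)K_0yK_0^{-1}$ and $\partial f_1=\theta$, while the constant term of
\eqref{serre} says that $\partial\theta=0$. Hence $\partial^2(\theta f_1^2)=(q^{-1}+q^{-2})\theta^3$. This
is nonzero: $\theta K_0^{-2}$ is a nonzero multiple of the Chevalley generator $e_{\delta-2\alpha}$
\cite[Theorem~1]{S}, which is not nilpotent.
\end{proof}

The term is lost in the proof of \cite[Lemma~6.2]{KS}. There the half-current in the product
$f^-(-q^{-1}z_n)f(z_n)$ is moved to the left, and the outcome is treated as a sum of simple fractions in
$z_n$. But the factor $f(z_n)$ stays behind and creates a pole at $z_n=0$.

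\begin{rem}
The value of $\kappa$ can be checked independently of Theorem~\ref{main}. By the exchange relation for
$s(z)s(w)$ in \cite[Section~4.2]{KS}, the equality $P(s(z)s(w))=\sigma(z)\Sc(z;w)$ forces
$\pi_{\{z,tz\}}(w)\sigma(z)\Sc(z;w)$ to be symmetric in $z$ and $w$. Its coefficient of $z^{-1}w^{-2}$ is
$q^4c_1c_2$. The other cubic Serre relation for $f(z)$ in $\U$ gives $f_1\theta=q^{-2}\theta f_1$. So
without the second term of \eqref{one}, the coefficient of $z^{-2}w^{-1}$ would be
$$
q^4c_2c_1+(q^4-q^3-q^2+q)c_1c_2=\bigl(q^4+(1+q)(1-q^2)\bigr)c_1c_2 .
$$
That term adds $q^2(q^2-1)\kappa\,c_1f_1^2=(1+q)(q^2-1)c_1c_2$, which restores the symmetry.
\end{rem}

\end{document}
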